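\documentclass[aps,prd,twocolumn]{revtex4-2}
\usepackage{amsmath,slashed}
\begin{document}

\title{Charged current dipole moments of the tau from Higgs boson decay\\ and implications for tau compositeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rate for $h\to\tau^+\tau^-$ depends linearly on the charged current magnetic moment $\kappa$ of the tau and is almost blind to the neutral current moments. We obtain this dependence in closed form and use LHC data to measure $\kappa$, assuming that heavy new physics generates only the tau dipole operators. In combination with the strongest published limits we find $-0.9\times10^{-3}<\kappa<0.7\times10^{-3}$ at the 95\% confidence level. For the electric moment, LEP data and the electron electric dipole moment give $|\tilde\kappa|<5.4\times10^{-4}$.
\end{abstract}
\maketitle

\section{Introduction}

A tau lepton with internal structure, or with couplings to new heavy particles, would in general have dipole interactions with the $W$ boson. Their strengths are the charged current magnetic and electric moments $\kappa$ and $\tilde\kappa$~\cite{Rizzo}. Dova, Swain and Taylor determined both from the leptonic branching fractions of the tau~\cite{DST}. Tighter limits follow when electroweak symmetry is used to relate them to the photon and $Z$ moments~\cite{GSV}. The most complete analysis of this kind, by Ko\v{s}nik, Polonsky and Smolkovi\v{c}~\cite{KPS}, combines the neutral current moments, high-mass Drell-Yan production, $Z$ widths and the electric dipole moment (EDM) of the electron.

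In this paper we adopt the assumptions of Ref.~\cite{KPS} and add a further observable, the rate for $h\to\tau^+\tau^-$. A dipole coupling reverses chirality without a factor of the tau mass, so its one-loop effect on this rate is enhanced by $m_W^2/m_\tau^2$.

The loop effect itself is known. Its logarithm is part of the anomalous dimension matrix of Ref.~\cite{RGE} and enters the electron EDM in Ref.~\cite{KPS}. The full one-loop rate was computed in Ref.~\cite{CP}, and links between lepton moments and Higgs decays were studied in Ref.~\cite{links}. We show that the rate isolates the charged current moment, and that it is now measured well enough to improve the best determinations of $\kappa$. We also tighten the limit on $\tilde\kappa$.

\section{Effects of the dipole couplings}

New physics at a scale $\Lambda$ is described by the operators~\cite{Warsaw}
\begin{equation}
{\cal L}=\bar L\sigma^{\mu\nu}\tau_R\left(C_W\,\sigma^I W^I_{\mu\nu}+C_B B_{\mu\nu}\right)H+{\rm h.c.},
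\label{eq:ops}
\end{equation}
where $L$ and $H$ are the tau and Higgs doublets, $\sigma^I$ are the Pauli matrices, and $D_\mu=\partial_\mu+ig\,\sigma^IW^I_\mu/2+\ldots$ fixes the signs. The coefficients $C_W$ and $C_B$ are free and complex. All other dimension-six coefficients are taken to vanish at $\Lambda$ in the $\overline{\rm MS}$ scheme.

We normalize the resulting couplings as
\begin{eqnarray}
{\cal L}&=&-\frac{g}{\sqrt2}\,\bar\nu\left[\gamma^\mu P_LW^+_\mu+\frac{\hat\kappa}{4m_\tau}\sigma^{\mu\nu}P_RW^+_{\mu\nu}\right]\tau\nonumber\\
&&+\frac{e}{4m_\tau}\bar\tau\sigma^{\mu\nu}P_R\tau\left(\hat a_\gamma F_{\mu\nu}-\hat a_ZZ_{\mu\nu}\right)+{\rm h.c.},\quad
\end{eqnarray}
where $\hat\kappa=\kappa+i\tilde\kappa$ and $\hat a_V=a_V+i\tilde a_V$. This $\kappa$ is that of Refs.~\cite{Rizzo,DST}, and multiplies the leptonic widths by $1+\kappa/2$ at first order. With $s=\sin\theta_W$, $c=\cos\theta_W$ and $X=2\sqrt2m_\tau v/e$, Eq.~\ref{eq:ops} gives $\hat\kappa=-2sXC_W$, $\hat a_\gamma=X(cC_B-sC_W)$ and $\hat a_Z=X(cC_W+sC_B)$. Hence~\cite{GSV}
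\begin{equation}
\hat\kappa=2s^2\hat a_\gamma-2sc\,\hat a_Z=0.462\,\hat a_\gamma-0.843\,\hat a_Z .
\label{eq:su2}
\end{equation}
We use $s^2=0.2312$, $v=246.22$\,GeV, $m_\tau=1.7769$\,GeV, $m_W=80.37$\,GeV, $m_Z=91.19$\,GeV, $m_h=125.2$\,GeV and $g=2m_W/v$.

{\em Higgs decay.} We write the amplitude for $h(q)\to\tau^-(p_1)\tau^+(p_2)$ as
\begin{equation}
{\cal M}=-\frac{m_\tau}{v}\,\bar u_1\left[(1+\delta)P_R+(1+\delta^*)P_L\right]v_2 ,
\end{equation}
with $m_\tau$ the physical mass. We calculate $\delta$ to first order in the dipole couplings, in unitary gauge and in $D$ dimensions. The tau mass is set to zero inside loops, which discards only terms lacking the enhancement $m_W^2/m_\tau^2$. There are three classes of diagram.

In the first class the Higgs boson attaches to the dipole vertex. That vertex is proportional to $v+h$, so these diagrams equal the dipole correction to the tau mass divided by $v$. They cancel when the tree amplitude is expressed through the physical mass.

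In the second class the Higgs boson produces two $W$ bosons which meet at the vertex $\sigma^{\mu\nu}W^+_\mu W^-_\nu$. The loop depends on $q$ alone and cannot supply an antisymmetric tensor, so it vanishes.

In the third class the Higgs boson couples, with strength $2M^2/v$, to two vector bosons of mass $M$. One ends on a gauge vertex $-g_V\gamma^\mu V_\mu$ and the other on a dipole vertex $d_V\sigma^{\mu\nu}P_RV_{\mu\nu}$, where
\begin{align}
g_W&=\frac{g}{\sqrt2}, & d_W&=-\frac{g\hat\kappa}{4\sqrt2m_\tau},\nonumber\\
g_Z&=-\frac{e(1-4s^2)}{2sc}, & d_Z&=-\frac{e\hat a_Z}{4m_\tau}.
\end{align}
Here $g_Z$ is the sum of the left- and right-handed couplings, since the two orderings of the $Z$ vertices give equal integrals.

Let $\ell$ be the momentum of the internal lepton, $k_1=p_1-\ell$, $k_2=p_2+\ell$ and $D_i=k_i^2-M^2$, with $k_2$ entering the dipole vertex. The $k_2k_2/M^2$ term of the propagator vanishes against that vertex. The $k_1k_1/M^2$ term cancels the lepton propagator, because $\bar u_1\slashed k_1\slashed\ell=-\ell^2\bar u_1$. It leaves $\sigma^{\mu\nu}k_{2\mu}q_\nu/(D_1D_2)$, which integrates to zero. What remains is
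\begin{equation}
i{\cal M}_V=\frac{4g_Vd_VM^2}{v}\int\!\frac{d^D\ell}{(2\pi)^D}\frac{\bar u_1NP_Rv_2}{\ell^2D_1D_2},
\end{equation}
with $N=\gamma_\nu\slashed\ell\,(\slashed k_2\gamma^\nu-k_2^\nu)$. Using $\slashed p_2v_2=0$,
\begin{equation}
N\to(D-1)\ell^2+2p_2\!\cdot\!\ell=(D-2)\ell^2+D_2+M^2 .
\end{equation}
In units of $i/16\pi^2$, and at renormalization scale $\Lambda$, the three scalar integrals are
\begin{align}
\int\frac1{D_1D_2}&=\Delta+\ln\frac{\Lambda^2}{M^2}+2-2\phi\cot\phi,\nonumber\\
\int\frac1{\ell^2D_1}&=\Delta+\ln\frac{\Lambda^2}{M^2}+1,\\
\int\frac{M^2}{\ell^2D_1D_2}&=-\!\int_0^1\!\!\!\int_0^1\!\frac{dx\,dy}{1-4xy(1-y)\sin^2\phi}\nonumber\\
&=-\phi^2/\sin^2\phi,\nonumber
\end{align}
where $\sin\phi=m_h/2M$ and $\Delta$ is the $\overline{\rm MS}$ pole. Since $(D-2)\Delta=2\Delta-2$, the subtracted sum is
\begin{equation}
T_V=6\ln\frac{\Lambda}{M}+3-4\phi\cot\phi-\frac{\phi^2}{\sin^2\phi}.
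\end{equation}
Numerically, $T_W=6\ln(\Lambda/m_W)-1.19$ and $T_Z=6\ln(\Lambda/m_Z)-1.42$. Each boson contributes $-g_Vd_VM^2T_V/(4\pi^2m_\tau)$ to $\delta$, so that
\begin{equation}
\delta=\frac{g^2}{32\pi^2}\frac{m_W^2}{m_\tau^2}\left[\hat\kappa\,T_W-\frac{s(1-4s^2)}{c^3}\,\hat a_ZT_Z\right].
\label{eq:delta}
\end{equation}
The prefactor is $2.76$. The $Z$ term has a relative weight of only $0.05$, because the vector coupling of the tau is small, and the photon does not appear.

As a check, an operator $C_H(H^\dagger H)\bar LH\tau_R$ gives $\delta=-v^3C_H/(\sqrt2m_\tau)$. The logarithm in Eq.~\ref{eq:delta} is therefore equivalent to
\begin{equation}
C_H=\frac{9g(g^2-g'^2)C_W+3g'(g^2-3g'^2)C_B}{16\pi^2}\ln\frac\Lambda M,
\end{equation}
which agrees in sign and magnitude with Refs.~\cite{RGE,KPS}.

The next power of the logarithm multiplies the $\hat\kappa$ term by $1+\gamma T_W/12$, where
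\begin{equation}
\gamma=\frac{d\ln[g(g^2-g'^2)]}{d\ln\mu}+\gamma_W-\gamma_H .
\end{equation}
The diagonal anomalous dimensions of $C_W$ and $C_H$ are~\cite{RGE}
\begin{align}
16\pi^2\gamma_W&=3y_t^2-\tfrac{11}{12}g^2+\tfrac14g'^2,\nonumber\\
16\pi^2\gamma_H&=9y_t^2+24\lambda-\tfrac{27}4g^2-\tfrac{21}4g'^2 .
\end{align}
For the running couplings $y_t=0.94$, $\lambda=0.126$, $g^2=0.42$ and $g'^2=0.128$ we have $16\pi^2\gamma=-5.9+2.3-7.5$. Thus
\begin{equation}
\delta=K(\hat\kappa-0.05\,\hat a_Z),\quad
K=\begin{cases}35,&\Lambda=1\,{\rm TeV},\\ 50,&\Lambda=3\,{\rm TeV}.\end{cases}
\label{eq:K}
\end{equation}
We assign a 10\% error to $K$, which is the size of the correction just applied. Real photon emission changes the inclusive width by a fraction of magnitude $(\alpha/4\pi)(m_h^2/m_\tau^2)|a_\gamma|\simeq3|a_\gamma|$~\cite{CP}, which we also treat as an error.

{\em Production of $\tau\nu$.} To judge what the Higgs data add, we need the known sensitivity of $pp\to\tau\nu$ at high mass~\cite{HighPT}. We estimate it analytically. For massless leptons the Gordon identity reduces the dipole current to $(p_1-p_2)^\mu$ times a scalar bilinear. At pair mass $E$ and scattering angle $\theta$ this gives
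\begin{equation}
\frac{d\sigma}{d\cos\theta}\propto(1+\cos\theta)^2+\frac{|\hat\kappa|^2E^2}{4m_\tau^2}\sin^2\theta .
\label{eq:ang}
\end{equation}
The $\tau^-$ has polarization $P=-1$ in the first term and $P=+1$ in the second. At leading order the measured transverse mass is $m_T=zE\sin\theta$, where $z$ is the visible fraction of the tau energy.

We approximate the number of standard events above mass $E$ by a power $E^{-k}$, and take the efficiency to be common to both terms. Integrating Eq.~\ref{eq:ang} over $m_T>m_0$ gives a fractional excess $\rho=A|\hat\kappa|^2$, with
\begin{equation}
A=\frac{m_0^2}{4m_\tau^2}\,\frac{k}{k-2}\,\frac{k+3}{k+4}\,\frac{\langle z^{k-2}\rangle_{P=+1}}{\langle z^k\rangle_{P=-1}} .
\end{equation}
The last three factors come from the integrals over $E$, $\theta$ and $z$ respectively.

For a hadron of squared mass $xm_\tau^2$ and analysing power $\beta$, the density of $z$ on $[x,1]$ is proportional to $1+P\beta(2z-1-x)/(1-x)$~\cite{HMZ}. We represent the hadronic decays by $\pi$, $\rho$ and $a_1$ modes with weights $0.18$, $0.42$, $0.40$ and with $(x,\beta)=(0,1)$, $(0.19,0.45)$, $(0.48,0)$. For $k=5,6,8$ the ratio of moments is $2.10,\,2.05,\,1.97$. At $m_0=1$\,TeV this gives $A=(2.5,\,2.2,\,1.9)\times10^5$.

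The yields predicted in Ref.~\cite{ATLAStaunu} correspond to a mean index of about $4.4$ between $0.3$ and $1$\,TeV. To allow for the steepening at higher mass we take $k=8$, which gives the smallest of these values of $A$.

\section{Results}

The measured $h\to\tau^+\tau^-$ signal strengths, with symmetrized errors, are $0.93\pm0.13$ (ATLAS~\cite{ATLASH}), $0.82\pm0.11$ (CMS~\cite{CMSH}) and $1.11\pm0.23$ (LHC Run~1~\cite{Run1}). Taking a component $0.05$ of each error to be common, to allow for the production cross sections, we obtain
\begin{equation}
\mu_{\tau\tau}=0.889\pm0.088 .
\end{equation}
The dipoles do not affect production at this order. Therefore $\mu_{\tau\tau}=r/[1+0.063(r-1)]$, where $r=|1+\delta|^2$ and $0.063$ is the standard branching fraction. This gives $|1+\delta|=0.940\pm0.049$.

The imaginary part of $\delta$ enters only quadratically. The direct limits on the tau electric moments~\cite{Belle,ALEPH} and Eq.~\ref{eq:su2} imply $|\tilde\kappa|<2.3\times10^{-3}$, and Eq.~\ref{eq:kt} below is stronger still at $\Lambda=3$\,TeV. The resulting shift of ${\rm Re}\,\delta$ is below $0.005$. Adding this in quadrature with the errors from $K$ ($0.006$) and photon emission ($0.004$), we have ${\rm Re}\,\delta=-0.060\pm0.050$. The $Z$ term in Eq.~\ref{eq:K} is negligible for the measured $a_Z$ given below. From Higgs decay we thus determine
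\begin{equation}
\kappa=\begin{cases}(-1.71\pm1.43)\times10^{-3},&\Lambda=1\,{\rm TeV},\\ (-1.20\pm1.00)\times10^{-3},&\Lambda=3\,{\rm TeV}.\end{cases}
\label{eq:higgs}
\end{equation}
We combine this with three other kinds of data.

First, ALEPH measures $a_Z=(-0.33\pm0.49)\times10^{-3}$~\cite{ALEPH}. From $\gamma\gamma\to\tau^+\tau^-$, CMS finds the full anomalous magnetic moment to lie in $[-4.2,6.2]\times10^{-3}$ at the 95\% confidence level (C.L.)~\cite{CMSgg}. After subtracting the Standard Model value we represent this by $a_\gamma=(-0.18\pm2.65)\times10^{-3}$. Equation~\ref{eq:su2} then gives $\kappa=(0.20\pm1.29)\times10^{-3}$. The $Z$ width adds negligible information.

Second, ATLAS observes 58 $\tau\nu$ candidates with $m_T>1$\,TeV. It expects $51\pm12$ from $W\to\tau\nu$, and $10\pm4$ and $12.0\pm2.7$ from other sources~\cite{ATLAStaunu}. Scaling the $W$ error with the total $W$ yield gives
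\begin{equation}
\chi^2=\frac{(15+51\rho)^2}{81+144(1+\rho)^2}\simeq1.0+6.0\rho
\end{equation}
for $0\le\rho\le0.7$. Since $\rho=A|\hat\kappa|^2$, this acts as a measurement $\kappa=(0\pm0.94)\times10^{-3}$.

Third, high-mass $\tau^+\tau^-$ production has been used to set 95\% C.L. limits $|\hat a_\gamma|<a_0$ at $\hat a_Z=0$. Haisch, Schnell and Weiss find $a_0=1.8\times10^{-3}$~\cite{HSW}, while the ATLAS cross section measurement corresponds to $a_0=3.6\times10^{-3}$~\cite{ATLAStt}. Far above the $Z$ pole, a quark of charge $Q$ and weak isospin $T_3$ contributes in proportion to $[-Qa_\gamma+(T_3-s^2Q)a_Z/sc]^2$. Summing over chiralities, with $u$ and $d$ weighted as $2:1$, we model the likelihood by
\begin{equation}
\chi^2=3.84\,S,\quad S=\frac{a_\gamma^2-0.88\,a_\gamma a_Z+1.33\,a_Z^2}{a_0^2}.
\label{eq:tt}
\end{equation}
A linear fit of $a_\gamma$ and $a_Z$ to Eq.~\ref{eq:tt} and the ALEPH and CMS values gives $10^3\kappa=0.19\pm0.77$ for the weaker limit and $0.16\pm0.49$ for the stronger.

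\begin{table}
\caption{Values of $10^3\kappa$ with $C_B$ free, before and after including Eq.~\ref{eq:higgs}, and the reduction of the error. Row (a) is for $\Lambda=1$\,TeV. The other rows use events at the TeV scale and are for $\Lambda=3$\,TeV.}
\label{tab:fit}
\begin{ruledtabular}
\begin{tabular}{lccc}
Data & Before & After & Gain\\ \hline
(a) ALEPH, CMS & $0.20\pm1.29$ & $-0.66\pm0.96$ & 26\%\\
(b) (a), $\tau\nu$ & $0.07\pm0.76$ & $-0.40\pm0.60$ & 20\%\\
(c) (b), $\tau\tau$~\cite{ATLAStt} & $0.11\pm0.60$ & $-0.23\pm0.51$ & 14\%\\
(d) (b), $\tau\tau$~\cite{HSW} & $0.12\pm0.43$ & $-0.09\pm0.40$ & 8\%
\end{tabular}
\end{ruledtabular}
\end{table}

The weighted means are shown in Table~\ref{tab:fit}. With the strongest inputs, row (d), we obtain
\begin{equation}
-0.9\times10^{-3}<\kappa<0.7\times10^{-3}
\label{eq:main}
\end{equation}
at the 95\% C.L. The result is stable against our approximations. Replacing $S$ by $S^2$ in the $\chi^2$ of Eq.~\ref{eq:tt} moves each end point outward by about $0.05\times10^{-3}$, and a 20\% change in $A$ alters the error by 2\%. The interval is about 19 times narrower than the range $(-0.014,0.016)$ of Ref.~\cite{DST}, and more than four times narrower than the range $(-0.003,0.004)$ of Ref.~\cite{GSV}.

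For $\tilde\kappa$ we follow Ref.~\cite{KPS} in using the electron EDM to remove one combination of the moments. At leading logarithmic order the tau dipoles induce electron dipoles with coefficients~\cite{KPS,PPR}
\begin{align}
C^e_W&=\epsilon\left[(g^2+\tfrac92g'^2)C_W-\tfrac32gg'C_B\right],\nonumber\\
C^e_B&=\epsilon\left[(9g'^2+\tfrac32g^2)C_B-\tfrac92gg'C_W\right],
\end{align}
where $\epsilon=y_ey_\tau\ln^2(\Lambda/m_h)/(16\pi^2)^2=1.2\times10^{-11}$ at $\Lambda=3$\,TeV. There is also a three-loop QED term $\epsilon_3d_\tau$, where $d_\tau$ is the tau EDM and $|\epsilon_3|\simeq1.0\times10^{-11}$~\cite{three}. We allow it either sign. Forming $cC_B^e-sC_W^e$ gives
\begin{equation}
|d_e|=\frac{e}{2m_\tau}\left|(2.20\epsilon+\epsilon_3)\tilde a_\gamma-0.39\epsilon\,\tilde a_Z\right|,
\end{equation}
with $e/2m_\tau=5.55\times10^{-15}\,e$\,cm.

The limit $|d_e|<4.1\times10^{-30}\,e$\,cm~\cite{JILA} then requires $|\tilde a_\gamma-\xi\tilde a_Z|<5\times10^{-5}$, with $\xi$ between $0.13$ and $0.29$. The Barr-Zee term, about $4\times10^{-29}\,{\rm Im}\,\delta\;e$\,cm~\cite{BHZ}, lowers the smaller value by at most $0.01$. By Eq.~\ref{eq:su2},
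\begin{equation}
|\tilde\kappa|<0.79\,|\tilde a_Z|+2\times10^{-5}.
\end{equation}
This depends only weakly on $\xi$, since even $\xi=0$ would raise the coefficient only to $0.84$.

The limiting input is therefore $\tilde a_Z$. Reference~\cite{KPS} takes it from ALEPH, $(-0.11\pm0.45)\times10^{-3}$. The independent OPAL result~\cite{OPAL}, $(0.72\pm2.46\pm0.24)\times10^{-18}\,e$\,cm, corresponds to $(0.13\pm0.45)\times10^{-3}$ and is equally precise. Preliminary LEP results have been averaged before~\cite{TAU98}. Averaging these two final results, with the less favourable relative sign, gives $|\tilde a_Z|<0.66\times10^{-3}$ and
\begin{equation}
|\tilde\kappa|<5.4\times10^{-4}
\label{eq:kt}
\end{equation}
at the 95\% C.L. The same calculation with ALEPH alone gives $7.4\times10^{-4}$, and the limit from tau decays is $0.26$~\cite{DST}.

\section{Discussion}

Most of the improvement over Refs.~\cite{DST,GSV} comes from data that others have already used. The gain over the best existing information is modest. It is 8--26\% for $\kappa$, from the Higgs rate, and 27\% for $\tilde\kappa$, from the second LEP measurement. We have not reproduced the binned likelihood of Ref.~\cite{KPS}, so these figures refer to our own treatment of the same kinds of data. Equation~\ref{eq:higgs} is a separate measurement and can be added to any such fit. Because $\mu_{\tau\tau}$ lies $1.3$ standard deviations below unity, it tightens the upper limit on $\kappa$ by factors of $1.4$ to $2.3$ and slightly relaxes the lower limit.

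Our results need more assumptions than those from tau decays. In particular, the Higgs rate measures the real part of $K\hat\kappa-v^3C_H(\Lambda)/(\sqrt2m_\tau)$. In a model which also generates $C_H$, Eq.~\ref{eq:higgs} constrains this sum and the two terms may cancel. We obtain no new constraint on the Michel parameter $\eta$, which was also considered in Ref.~\cite{DST}.

The Higgs rate has two useful properties. It involves no momentum above $m_h$, so it remains usable when $\Lambda$ is too low for the Drell-Yan tails to be described by Eq.~\ref{eq:ops}. It is also linear in $\kappa$, with a slope $2K=70$--$100$, compared to $1/2$ for the leptonic widths. A 2\% measurement of the $h\tau\tau$ coupling would by itself match the precision of row (d), and a 0.5\% measurement would reach $10^{-4}$.

For a composite tau one may use the dimensional estimate $|\kappa|\sim m_\tau/\Lambda$~\cite{BD}, which led to a scale of 110\,GeV in Ref.~\cite{DST}. Only row (a) can be applied consistently, since the scale that emerges lies below the energies probed by the Drell-Yan tails. Its 95\% C.L. range, $-2.5\times10^{-3}<\kappa<1.2\times10^{-3}$, corresponds to $\Lambda\gtrsim0.7$\,TeV for negative $\kappa$ and $\Lambda\gtrsim1.5$\,TeV for positive $\kappa$. These are order-of-magnitude statements.

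\section{Summary}

The decay $h\to\tau^+\tau^-$ measures the charged current magnetic moment of the tau almost independently of the neutral current moments. If new physics at 3\,TeV generates only the two tau dipole operators, it gives $\kappa=(-1.2\pm1.0)\times10^{-3}$. Together with the other data considered here we obtain
\begin{align}
\kappa&=(-0.09\pm0.40)\times10^{-3};\\
|\tilde\kappa|&<5.4\times10^{-4}\quad(95\%\ {\rm C.L.}).
\end{align}
To our knowledge these are the most precise results for the charged current moments with both operators left free.

\end{document}
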